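\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Weak external fields at all temperatures]{Mixed $p$-Spin Glass Models under Weak External Field at All Temperatures}
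\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fluctuation of the log-partition function of Ising mixed $p$-spin models in an external field $h=\rho N^{-\alpha}$, with no high-temperature assumption.

If the smallest interaction order is $p\ge3$, even or odd, there is a transition at $\alpha=1/(2p)$ at every temperature. For smaller $\alpha$ the fluctuation is Gaussian with variance of order $Nh^{2p}$. It is carried by the single hyperedge cluster, and replica symmetry breaking only renormalizes the weight of that cluster by an explicit susceptibility. For $\alpha\ge1/(2p)$ the variance is $O(\log^2N)$.

For the Sherrington--Kirkpatrick model in its spin glass phase the exponent is anomalous. We prove a central limit theorem with variance $c_\beta Nh^{8/3}$ for $0<\alpha<1/5$, and show that the zero-field limit law persists for $\alpha>1/3$. We expect the transition at $\alpha=1/4$, but do not prove this.
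\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}\label{sec:intro}

An external field changes the fluctuations of a mean-field spin glass completely. With a fixed field, the log-partition function fluctuates on the scale $\sqrt N$. Without one, it is superconcentrated. A field $h=\rho N^{-\alpha}$ interpolates between the two cases, and one would like to know where and how the change takes place.

Dey and Wu \cite{DW21,DW22} answered this question by cluster expansion when $\alpha\ge1/4$ and the inverse temperature is below a second-moment threshold $\beta_f$. They found that the strongest fields in this range select the simplest cluster, a single hyperedge. Both restrictions come from the second-moment bound that discards large clusters, and they asked what happens beyond them. This includes the whole replica symmetry breaking phase.

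In this paper we remove both restrictions for the models without a two-spin term. We also show that the Sherrington--Kirkpatrick (SK) model at low temperature follows a different law, with a fractional power of the field. The proofs use neither the second moment of the partition function nor, for $p\ge3$, the number of levels of replica symmetry breaking.

\subsection{Setting}

\begin{ass}[\bfseries Hamiltonian]\label{ass:H}
Let $\xi(x)=\sum_{k\ge2}\xi_kx^k\not\equiv0$, with $\xi_k\ge0$ and $\sum_k2^k\xi_k<\infty$. With i.i.d.\ standard Gaussian couplings, set
\[
H_N(\sigma)=\sum_{k\ge2}\frac{\sqrt{\xi_k}}{N^{(k-1)/2}}\sum_{1\le i_1,\dots,i_k\le N}g_{i_1\dots i_k}\,\sigma_{i_1}\cdots\sigma_{i_k}.
\]
\end{ass}

Thus $\E H_N(\sigma)H_N(\tau)=N\xi(R(\sigma,\tau))$, where $R(\sigma,\tau)=\sigma\cdot\tau/N$. The inverse temperature is absorbed in $\xi$, so it is arbitrary. We write $p=\min\{k:\xi_k>0\}$ and
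\[
F_N(h)=\log\sum_{\sigma\in\{-1,1\}^N}\exp\Big(H_N(\sigma)+h\sum_{i}\sigma_i\Big).
\]

\begin{ass}[\bfseries Weak external field]\label{ass:h}
We have $h=\rho N^{-\alpha}$, with $\rho>0$ and $\alpha\in(0,\infty]$.
\end{ass}

The limit $P=\lim_N\E F_N(0)/N$ is given by the Parisi formula \cite{Tal06,Pan14}. Its minimizer $\mu$, the zero-field Parisi measure, is unique \cite{AC15b}. The susceptibility is
\[
\chi=1-\int_0^1x\,\mu(dx)\in(0,1].
\]
We use the following known results.
\begin{itemize}
\item[(K1)] If $p\ge3$, then $0$ is an isolated point of the support of $\mu$ \cite[Theorem 1]{AC15a}. Hence $m_0:=\mu(\{0\})>0$.
\item[(K2)] If $\xi(x)=\beta^2x^2/2$ with $\beta>1$, then $\mu$ has support $[0,q_\beta]$ with $q_\beta>0$. It is the sum of an atom at $q_\beta$ and a density that is smooth on $[0,q_\beta]$ \cite[Theorem 1.1]{Lo26a}. The value $\fd$ of this density at $0$ is positive \cite{AL26,Lo26b}.
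\item[(K3)] If $F$ is a convex Lipschitz function of a Gaussian vector, then $s\mapsto s^{-1}\log\E e^{sF}$, extended by $\E F$ at $s=0$, is convex on $\mathbb R$ \cite{Chen23}.
\end{itemize}

\subsection{Main results}

Let $W_p=N^{-p/2}\sum g_{i_1\dots i_p}$. This standard Gaussian variable is the normalized weight of the single hyperedge clusters.

\begin{thm}[Mixed $p$-spin models, all temperatures]\label{thm:p}
Assume \ref{ass:H} and \ref{ass:h}, with $p\ge3$.
\begin{enumerate}
\item[a)] If $0<\alpha<1/(2p)$, then
\[
\frac{F_N(h)-\E F_N(h)}{\sqrt{N\xi_p}\,(\chi h)^p}-W_p\longrightarrow0\quad\text{in }L^2 .
\]
In particular, $F_N(h)$ is asymptotically Gaussian, with variance $(1+o(1))N\xi_p(\chi h)^{2p}$.
\item[b)] If $\alpha\ge1/(2p)$, then $\var F_N(h)=O(\log^2N)$.
\end{enumerate}
\end{thm}

In the replica symmetric phase $\chi=1$, and the variance in a) is the single hyperedge variance of \cite{DW22}. In the glass phase, each vertex of the hyperedge carries an extra factor $\chi<1$.

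\begin{thm}[SK model, low temperature]\label{thm:sk}
Assume \ref{ass:H} and \ref{ass:h}, with $\xi(x)=\beta^2x^2/2$ and $\beta>1$.
\begin{enumerate}
\item[a)] If $0<\alpha<1/5$, then
\[
\var F_N(h)=(c_\beta+o(1))\,Nh^{8/3},\qquad c_\beta=\frac{(3/2)^{4/3}}{4\beta\,\fd^{1/3}},
\]
and $(F_N(h)-\E F_N(h))/\sqrt{c_\beta Nh^{8/3}}$ converges in distribution to $\mathrm N(0,1)$. Moreover,
\[
\frac1N\E F_N(h)=P+\frac{h^2}{2\beta}-\Big(\frac{(3/2)^{5/3}\,\fd^{1/3}}{10\beta^2}+o(1)\Big)h^{10/3}.
\]
\item[b)] If $\alpha>1/3$, then $N^{-1/6}(F_N(h)-\E F_N(h))$ has the same limit law as at $h=0$.
\end{enumerate}
\end{thm}

The existence of the zero-field limit law in b) is proved in \cite{OA26}. The quantity $Nh^{8/3}$ meets the zero-field variance $N^{1/3}$ at $\alpha=1/4$. We therefore expect a) for all $\alpha<1/4$, with the mean measured from $\E F_N(0)$, and b) for all $\alpha>1/4$. Our proof leaves the range $[1/5,1/3]$ open.

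\begin{table}[htbp]
\centering
\caption{Summary of the results}
\begin{tabular}{@{}llll@{}}
\toprule
Model & Field & Scale of fluctuation & Limit law\\
\midrule
$p\ge3$, any temperature & $\alpha<1/(2p)$ & $\sqrt N\,h^{p}$ & Gaussian\\
 & $\alpha\ge1/(2p)$ & $O(\log N)$ & not treated\\
\midrule
SK, $\beta>1$ & $\alpha<1/5$ & $\sqrt N\,h^{4/3}$ & Gaussian\\
 & $\alpha>1/3$ & $N^{1/6}$ & zero-field law\\
\bottomrule
\end{tabular}
\end{table}

\begin{rem}[General disorder]
The convergences in distribution also hold in the setting of \cite{DW22}, where indices are distinct and the couplings are i.i.d., symmetric, of variance one and with a finite fourth moment. Removing the diagonal changes the covariance by $O(1)$. For a smooth test function of $F_N/v_N$, Gaussian interpolation and Lindeberg's replacement then give an error $O(1/v_N)$. They also change the mean by $O(1)$. In each limit theorem above, the scale $v_N$ diverges.
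\end{rem}

\subsection{Prior results}

At high temperature and zero field, fluctuations were determined for the SK model in \cite{ALR87}, and for pure $p$-spin models in \cite{BKL02,BS24}. For a fixed nonzero field, Chen, Dey and Panchenko \cite{CDP17} proved a central limit theorem for even mixtures at every temperature. Weak fields were studied at high temperature in \cite{DW21,DW22}, and in the spherical SK model by random matrix methods in \cite{BCLW21,LS20}. We know of no earlier weak-field limit theorem for an Ising model with broken replica symmetry.

For the zero-field SK model at low temperature, Aronow and Lopatto \cite{AL26} proved that $\E F_N(0)=NP+O(N^{1/3})$, and the fluctuation scale $N^{1/6}$ was established in \cite{OA26}. The paper \cite{AL26} is our main technical source. Our Lemma~\ref{lem:sync} is a variant of its variance estimate. The idea of conditioning on the spin configuration, the observable $L_u$, and the use of the Brascamp--Lieb inequality are theirs. They also use (K3) to pass from fractional moments to fluctuations.

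Our interpolation is Guerra's \cite{Gue03}, with the path chosen adaptively as in \cite{BM19}. The path follows a characteristic of the Hamilton--Jacobi equation of \cite{Mou22}. The small-field exponents $2/3$ and $10/3$ of the limiting SK problem go back to Parisi \cite{Par80}, and Pei \cite{Pei26} studies the limiting constrained Parisi problem, including a small field. We claim no novelty for the scalar asymptotics in Section~\ref{ssec:scalar}. They are proved here because we need them with a stability estimate.

\subsection{A word on the proof}

We work with fractional moments $\E e^{sF_N}$. For the SK model it suffices to compute their logarithm with a polynomial error. For Theorem~\ref{thm:p} this cannot work, because near $\alpha=1/(2p)$ the fluctuation is smaller than any fixed power of $N$. We instead convert only an amount $\lambda$ of the variance of $H_N$ into a hierarchical field, at a cost $O(\lambda^{2/3})$ that does not depend on $N$. The overlap profile is almost conserved as $\lambda$ grows from $1$ to $N$. The atom of $\mu$ at zero is therefore visible at every scale, and this gives disorder chaos at noise level $1/N$. On a set of fixed magnetization, what remains of the fluctuation is essentially the average of $H_N$ over that set.

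\subsection{Notations}

Constants $c,C>0$ may depend on $\xi$, $\rho$, $\alpha$ and on parameters declared fixed, but not on $N$. We put
\[
\theta(r)=r\xi'(r)-\xi(r),\qquad \Lambda_N(s,h)=\frac1s\log\E e^{sF_N(h)}.
\]
A \emph{slice} is a nonempty set $\Sigma_\fm=\{\sigma:\sum_i\sigma_i=N\fm\}$.

\subsection{Organization of the paper}

Section~\ref{sec:int} sets up the interpolation and bounds the variance of the overlap. Section~\ref{sec:p} treats slices when $p\ge3$, and Section~\ref{sec:sk} treats the SK model. The main theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:open} lists open questions.

\section{Interpolation and Overlap Concentration}\label{sec:int}

\subsection{The enriched free energy}

Let $\Sigma$ be the whole cube or a slice. In both cases a group of signed permutations acts transitively on $\Sigma$. Write $\hat\sigma=\sigma/\sqrt N$. Choose a map $\phi$ into a finite-dimensional Euclidean space, on which signed permutations act orthogonally, such that $\phi(\sigma)\cdot\phi(\tau)=\xi(R(\sigma,\tau))$. We take it to have $\sqrt{\xi_p}\,\hat\sigma^{\otimes p}$ as an orthogonal component.

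Fix $s\in(-1,1)$ and nondecreasing right-continuous step functions $a,b:[s,1]\to[0,\infty)$. Let $Y_u=(Y_u^a,Y_u^b)$ consist of two independent Brownian motions, evaluated at the times $a(u)$ and $b(u)$, with $Y_{s-}=0$. Set
\[
X_1=\log\sum_{\sigma\in\Sigma}\exp\big(\phi(\sigma)\cdot Y_1^a+\hat\sigma\cdot Y^b_1\big).
\]
Define $X_u=X_u(Y_u)$ backwards. It is constant between jumps, and at a jump point $u$,
\[
X_{u-}=u^{-1}\log\E[e^{uX_u}\mid Y_{u-}],
\]
with the conditional mean if $u=0$. The enriched free energy is
\[
\cF(a,b)=X_{s-}-\tfrac12\big(a(1)\xi(1)+b(1)\big).
\]
Under the tilted law $\bQ$, the path $Y$ has density proportional to $\exp(X_1-\int_s^1X_u\,du)$ with respect to its Gaussian law, and $\sigma$ is drawn from the Gibbs measure of $X_1$. Expectations of quantities built from $(Y,\sigma)$ are taken under $\bQ$.

Let $R_u$ be the overlap of two samples that are conditionally independent given the path up to level $u$. Let $M_u$ and $C_u$ be the conditional mean and covariance of $\hat\sigma$ given that path. Let $\sH_u$ be the Hessian of $X_u$ in the variable $Y^b$, and put
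\[
Q(u)=\E R_u=\E|M_u|^2,\qquad\Theta(u)=\E\tr\sH_u^2 .
\]
At fixed $N$, these definitions extend by continuity to all bounded nondecreasing $a,b$.

The following facts are standard consequences of differentiating the recursion, Gaussian integration by parts and It\^o's formula; see \cite{Tal06,AL26}. The process $M_u=\nabla_{Y^b}X_u$ is a martingale, so $Q$ is nondecreasing. Along a path of pairs $(a,b)$,
\begin{equation}\label{eq:der}
\dot\cF=-\frac12\int_s^1\E\big[\dot a(u)\,\xi(R_u)+\dot b(u)\,R_u\big]\,du .
\end{equation}
For $u>0$ the function $X_u$ is convex, and
\begin{equation}\label{eq:facts}
\sH_u\succeq uC_u,\qquad Q(u_2)-Q(u_1)\ge\int_{u_1}^{u_2}\Theta\,b'\,du .
\end{equation}
The last inequality is an equality if $a$ is constant and $b$ is $C^1$.

On the cube, $\cF(0,Nc)=N\psi(c)$, where $\psi$ is the value for one spin. For $s>0$ we extend functions by zero to $[0,s)$. The Parisi formula reads
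\[
P=\frac{\xi(1)}2+\min_r\cP(r),\qquad\cP(r)=\psi(\xi'(r))+\frac12\int_0^1\theta(r)\,du,
\]
with the minimum over nondecreasing $r:[0,1]\to[0,1]$. The unique minimizer is the quantile function $q$ of $\mu$. The one-spin mean overlap $Q$ depends continuously on $c$ in $L^1$, and it equals $q$ when $c=\xi'(q)$ \cite{AC15a}.

\begin{lem}\label{lem:lind}
For $|s|<1$ and $|h|\le1$ we have, on the cube,
\[
\Lambda_N(s,h)=\cF(N,Nh^2)+\tfrac N2\big(\xi(1)+h^2\big)+O(Nh^4).
\]
\end{lem}

\begin{proof}
The main terms on the right correspond to an i.i.d.\ Gaussian field of variance $h^2$. By gauge symmetry, the constant field can be replaced by i.i.d.\ signs times $h$. As a function of one field coordinate $z$, the log-partition function has the form $c_1+\log\cosh(z+c_2)$. Thus the fourth derivative of $e^{sF}$ is bounded by $C|s|e^{sF}$. The first three moments of the two fields agree, so each of the $N$ replacements multiplies $\E e^{sF}$ by $1+O(|s|h^4)$.
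\end{proof}

\subsection{Variance of the overlap}

\begin{lem}[cf.\ \cite{AL26}]\label{lem:sync}
Let $s>0$ and $J'\subset J=[u_0,u_1]\subset[s,1]$. Let $w:J\to[0,u_0]$ be $\frac14$-Lipschitz and positive on $J'$. Suppose that the windows $[u-w(u),u+w(u)]$, $u\in J'$, lie in $J$. Let $J''$ be their union, and let $\osc(u)$ be the increment of $Q$ over the window of $u$. Then, with a universal constant $C$,
\[
\int_J\var R_u\,du\le C\Big(\int_{J'}\osc(u)^2\,du+\frac1{u_0}\int_{J''}\frac{\Theta(u)}{w(u)}\,du+|J\setminus J'|\Big).
\]
\end{lem}

\begin{proof}
We may take $a,b$ to be step functions. Put $L_u=\hat\sigma\cdot M_u-|M_u|^2/2$, so that $\E L_u=Q(u)/2$. Let $V(u)\le2$ be the standard deviation of $L_u$. By \eqref{eq:facts},
\begin{equation}\label{eq:RL}
\var R_u=\var|M_u|^2+2\E M_u^TC_uM_u+\E\tr C_u^2\le4V(u)^2+\Theta(u)/u^2 .
\end{equation}

Given $\sigma$, the Gaussian increments have density $e^{-U}$. Here $U$ is the sum of a positive definite quadratic form, a linear function and the convex function $\int_s^1X_u\,du$. The derivative of $L_u$ in a direction $\zeta$ is $\nabla^2X_u[(0,\hat\sigma-M_u),\zeta_u]$. By Cauchy--Schwarz, its square is at most $A_u\,\nabla^2X_u[\zeta_u,\zeta_u]$, where
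\[
A_u=(\hat\sigma-M_u)^T\sH_u(\hat\sigma-M_u).
\]
For $f=\int_IL_u\,du$, it follows that $\nabla f^T(\nabla^2U)^{-1}\nabla f\le\int_IA_u\,du$. By transitivity, the conditional law of $f$ does not depend on $\sigma$. The Brascamp--Lieb inequality \cite{BL76} therefore gives
\begin{equation}\label{eq:BL}
\var\int_IL_u\,du\le\int_I\E\tr(\sH_uC_u)\,du\le\frac1{u_0}\int_I\Theta\qquad\text{for intervals }I\subset J.
\end{equation}

For $u<v$ we have
\[
L_v-L_u=Z_{u,v}+\tfrac12|M_v-M_u|^2,\qquad Z_{u,v}=(\hat\sigma-M_v)\cdot(M_v-M_u).
\]
The last term in the first identity is a conditional expectation of $L_v-L_u$. Hence
\begin{equation}\label{eq:Z}
\E Z_{u,v}^2\le\E\big[|M_v-M_u|^2(\tr C_v^2)^{1/2}\big]\le\big(Q(v)-Q(u)+2V(u)+2V(v)\big)\frac{\sqrt{\Theta(v)}}{u_0}.
\end{equation}
Now $L_u\le L_v-Z_{u,v}$ for $v>u$, and $L_u\ge L_v+Z_{v,u}$ for $v<u$. Average these bounds over the two halves of the window $I_u$ of $u\in J'$. By \eqref{eq:BL}, \eqref{eq:Z} and Young's inequality, for any $\delta>0$,
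\[
V(u)^2\le C\osc(u)^2+\frac{C_\delta}{u_0w(u)}\Big(\Theta(u)+\frac1{|I_u|}\int_{I_u}\Theta\Big)+\delta V(u)^2+\frac\delta{|I_u|}\int_{I_u}V^2 .
\]
Integrate over $J'$. Since $w$ changes by a bounded factor on each window, Fubini's theorem bounds the last two terms by $C\delta\int_JV^2$. They can be absorbed when $\delta$ is small. Together with \eqref{eq:RL}, this proves the lemma.
\end{proof}

\begin{cor}\label{cor:sync}
Fix $s>0$. If $b(u)-Bu$ is nondecreasing, then $\int_s^1\var R_u\,du\le CB^{-1/2}$.
\end{cor}

\begin{proof}
We may assume that $B$ is large. Take $J=[s,1]$, $w=B^{-1/2}$ and $J'=[s+w,1-w]$. Then $\int\osc^2\le\int\osc\le2w$, and $\int\Theta\le1/B$ by \eqref{eq:facts}.
\end{proof}

\section{Fluctuations at Fixed Magnetization}\label{sec:p}

In this section $p\ge3$. We fix $s=m_0/2$ and $s'=5s/4$. Put
\[
F_\fm=\log\sum_{\sigma\in\Sigma_\fm}e^{H_N(\sigma)},\qquad\bar H_\fm=\frac1{|\Sigma_\fm|}\sum_{\sigma\in\Sigma_\fm}H_N(\sigma).
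\]
Our goal is the following bound.

\begin{prop}\label{prop:slice}
There is $\gamma_0>0$ such that, for all $N$, all $|\fm|\le\gamma_0$ and all $|t|\le s$,
\[
\log\E\exp\big(t(F_\fm-\bar H_\fm-\E F_\fm)\big)\le Ct^2\big(1+N\fm^{4p-4}\big).
\]
\end{prop}

\subsection{The adaptive path}

Given nondecreasing functions $r_\lambda:[s,1]\to[0,1]$ and a constant $b_0\ge0$, consider for $0\le\lambda\le N$
\[
a_\lambda=N-\lambda,\qquad b_\lambda(u)=b_0+\lambda^{2/3}u+\int_0^\lambda\xi'(r_{\lambda'}(u))\,d\lambda' .
\]
For $r\in[0,1]$ we have $\xi(R)-\xi'(r)R+\theta(r)\ge-C(R_-)^2$. Also $\E(R_u)_-^2\le\var R_u$, because $\E R_u\ge0$. Therefore \eqref{eq:der} and Corollary~\ref{cor:sync} give
\begin{equation}\label{eq:guerra}
\frac{d}{d\lambda}\cF(a_\lambda,b_\lambda)\ge-\frac12\int\theta(r_\lambda)\,du-C\lambda^{-1/3}.
\end{equation}

The \emph{adaptive path} is the choice $r_\lambda=Q_\lambda$, where $Q_\lambda$ is the mean overlap of $(a_\lambda,b_\lambda)$. It exists by Picard iteration: at fixed $N$, the map $b\mapsto Q$ is Lipschitz in the supremum norm and its values are nondecreasing functions. Along this path, Taylor's formula gives
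\begin{equation}\label{eq:adapt}
\frac{d}{d\lambda}\cF(a_\lambda,b_\lambda)=-\frac12\int\theta(Q_\lambda)\,du+O(\lambda^{-1/3}).
\end{equation}
We write $\bar c_\lambda=\lambda^{-1}\int_0^\lambda\xi'(Q_{\lambda'})\,d\lambda'$. Note that $\theta(r)=\xi^*(\xi'(r))$, where $\xi^*(c)=\sup_{0\le r\le1}(cr-\xi(r))$. The function $\xi^*$ is uniformly convex on $[0,\xi'(1)]$, since its second derivative is at least $1/\xi''(1)$.

\begin{lem}\label{lem:global}
We have
\[
\Lambda_N(s,h)=NP+\big(\tfrac\chi2+o(1)\big)Nh^2+O(N^{2/3}),
\]
where $o(1)\to0$ as $h\to0$, uniformly in $N$.
\end{lem}

\begin{proof}
Work on the cube with $b_0=Nh^2$. Use \eqref{eq:guerra} with $r_\lambda$ independent of $\lambda$ for an upper bound. Use \eqref{eq:adapt} and Jensen's inequality for $\xi^*$ for a lower bound. This gives
\[
\cF(N,Nh^2)=N\min_r\Big\{\psi\big(\xi'(r)+h^2\mathbf 1_{[s,1]}\big)+\frac12\int\theta(r)\Big\}+O(N^{2/3}),
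\]
with the minimum over those $r$ that vanish on $[0,s)$. The function $q$ is admissible because $s<m_0$. By compactness and uniqueness, minimizers converge to $q$ in $L^1$ as $h\to0$. By \eqref{eq:der}, the minimum is then $\cP(q)-\frac{h^2}2\int q+o(h^2)$. Lemma~\ref{lem:lind} completes the proof.
\end{proof}

\subsection{Conservation of the overlap profile}

Let $a^\lambda=N-\lambda+\lambda\mathbf 1_{[s',1]}$. In $\cF(a^\lambda,0)$, an amount $\lambda$ of the disorder is averaged with the exponent $s'$ in place of $s$. We show that this gains almost nothing, uniformly in $N$.

\begin{lem}\label{lem:gain}
For every $\eps>0$ there are $\gamma_0,\lambda_0>0$ such that, on each slice with $|\fm|\le\gamma_0$,
\[
\cF(a^\lambda,0)-\cF(N,0)\le\eps\lambda\qquad\text{for }\lambda_0\le\lambda\le N .
\]
\end{lem}

\begin{proof}
Run the adaptive path on the slice, with $b_0=0$.

\emph{Step 1: the profile changes little.} On $[0,\lambda]$, the path with constant velocity $\xi'(r)=\bar c_\lambda$ has the same endpoints as the adaptive path. Comparing \eqref{eq:guerra} with \eqref{eq:adapt},
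\[
\int_0^\lambda\!\!\int\xi^*(\xi'(Q_{\lambda'}))\,du\,d\lambda'\le\lambda\int\xi^*(\bar c_\lambda)\,du+C\lambda^{2/3}.
\]
Uniform convexity gives $\int_0^\lambda\|\xi'(Q_{\lambda'})-\bar c_\lambda\|_2^2\,d\lambda'\le C\lambda^{2/3}$. Hence $\|\bar c_{\lambda'}-\bar c_\lambda\|_2\le C\lambda^{-1/6}$ for $\lambda/2\le\lambda'\le\lambda$. Summing over dyadic scales,
\begin{equation}\label{eq:cons}
\|\bar c_\lambda-\bar c_N\|_2\le C\lambda^{-1/6}\qquad(0<\lambda\le N).
\end{equation}

\emph{Step 2: the final profile.} Below, $o(1)$ refers to $\gamma_0\to0$ and $N\to\infty$. We first claim that, on the slice, $\cF(0,N\bar c_N)\ge N\psi(\bar c_N)-o(N)$.

Let $\Sigma^\circ=\{\sigma:|\sum_i\sigma_i|\le1\}$. Every configuration enters $\Sigma^\circ$ after its first $j$ spins are flipped, for some $0\le j\le N$. Thus the cube is covered by $N+1$ gauge images of $\Sigma^\circ$. The quantity $e^{sX_{s-}}$ is subadditive in the configuration set, because the exponents in the recursion increase and are at most $1$. So restricting the cube to $\Sigma^\circ$ costs at most $s^{-1}\log(N+1)$. Next, $\Sigma^\circ$ can be mapped into $\Sigma_\fm$ by changing at most $\gamma_0N+1$ spins. Such a map has multiplicity $e^{o(N)}$ and changes overlaps by $o(1)$. Gaussian interpolation proves the claim.

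Define $\bar r$ by $\xi'(\bar r)=\bar c_N$. The claim, \eqref{eq:adapt} and Jensen's inequality give $\cF(N,0)\ge N\cP(\bar r)-o(N)$. The left side is at most its value on the cube, which is $N\cP(q)+o(N)$ by Lemma~\ref{lem:global}. By uniqueness of the minimizer, $\|\bar r-q\|_1=o(1)$. Since $q=0$ on $[0,m_0)$, monotonicity and \eqref{eq:cons} yield
\begin{equation}\label{eq:small}
\bar c_\lambda(s')\le\frac1{m_0-s'}\int_{s'}^{m_0}\bar c_\lambda\,du\le C\lambda^{-1/6}+o(1).
\end{equation}

\emph{Step 3: comparison.} Join $(a^\lambda,0)$ to $(a_\lambda,b_\lambda)$ by the path
\[
\big(N-\lambda+(\lambda-\lambda')\mathbf 1_{[s',1]},\ b_{\lambda'}\big),\qquad0\le\lambda'\le\lambda,
\]
where $b_{\lambda'}$ is still the field of the adaptive path. Argue as in \eqref{eq:guerra} on $[s',1]$, and use $|R_u|\le1$ on $[s,s']$. The derivative of $\cF$ along this path is then at least
\[
-\frac12\int\theta(Q_{\lambda'})\,du-\frac12\xi'(Q_{\lambda'}(s'))-C\lambda'^{-1/3}.
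\]
Comparing with \eqref{eq:adapt}, we obtain $\cF(a^\lambda,0)-\cF(N,0)\le\frac\lambda2\bar c_\lambda(s')+C\lambda^{2/3}$. Now apply \eqref{eq:small}.
\end{proof}

\subsection{Disorder chaos}

We now reveal the disorder of $\cF(N,0)$ in continuous time. Write $H_N(\sigma)=\phi(\sigma)\cdot Y_N$, where $(Y_t)_{t\le N}$ is a Brownian motion. Set $X_t=s^{-1}\log\E[e^{sF_\fm}\mid Y_t]$, with the Gaussian expectation. Under $\bQ$, whose density is proportional to $e^{sF_\fm}$,
\begin{equation}\label{eq:sde}
dY_t=sD_t\,dt+dB_t,\qquad dX_t=D_t\cdot dB_t+\tfrac s2|D_t|^2dt,\qquad D_t=\E_t\phi(\sigma).
\end{equation}
Here $B$ is a $\bQ$-Brownian motion and $\E_t$ is the conditional expectation under $\bQ$ at time $t$. Let $\nu_t$ denote the law of two samples $\sigma,\tau$ that are conditionally independent at time $t$, and let $R=R(\sigma,\tau)$.

\begin{lem}\label{lem:chaos}
For every $r>0$ there are $\gamma_0,c,C>0$ such that $\nu_t(|R|>r)\le Ce^{-c(N-t)}$ for all $|\fm|\le\gamma_0$ and $0\le t\le N$.
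\end{lem}

\begin{proof}
Put $\lambda=N-t$, which we may assume to be large. By Jensen's inequality and $s(s'-s)/s'=s/5$,
\[
e^{s(\cF(a^\lambda,0)-\cF(N,0))}=\E\Big[\big(\E_te^{(s'-s)(X_N-X_t)}\big)^{s/s'}\Big]\ge\E e^{s(X_N-X_t)/5}.
\]
By Lemma~\ref{lem:gain}, the left side is at most $e^{s\eps\lambda}$. The martingale part of $X_N-X_t$ has quadratic variation at most $\xi(1)\lambda$. For $\eps$ small in terms of $r$, it follows from \eqref{eq:sde} that
\begin{equation}\label{eq:Dbar}
\bQ\big(|\bar D|^2>\xi_pr^p/3\big)\le Ce^{-c\lambda},\qquad\text{where }\bar D=\frac1\lambda\int_t^ND_{t'}\,dt'.
\end{equation}

For a fixed vector $e$, the Cameron--Martin formula gives
\[
\E_t\exp\Big(s\big[X_N(Y_N+e)-X_N(Y_N)\big]-\frac{e\cdot(Y_N-Y_t)}\lambda\Big)=e^{|e|^2/(2\lambda)}.
\]
For the Gibbs average we have $\langle e^{se\cdot\phi}\rangle\le\langle e^{e\cdot\phi}\rangle^s$. Thus $s\phi(\sigma)-(Y_N-Y_t)/\lambda$ is conditionally sub-Gaussian in every direction, with variance proxy $1/\lambda$. By \eqref{eq:sde}, so is $\phi(\sigma)-\bar D$, with proxy $C/\lambda$.

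Let $\bar D'$ belong to the second sample, and let $\Pi$ project onto the component of degree $p$. Then
\[
\xi_pR^p=\Pi\bar D\cdot\bar D'+\Pi\bar D\cdot(\phi(\tau)-\bar D')+\Pi\phi(\tau)\cdot(\phi(\sigma)-\bar D).
\]
The first term is controlled by \eqref{eq:Dbar}. In each of the other two, condition on the sample that determines the first factor and use the sub-Gaussian bound.
\end{proof}

The next lemma is a cavity estimate. We exchange two spins instead of removing one, so that the magnetization is preserved.

\begin{lem}\label{lem:cavity}
There is $\gamma_0>0$ such that, for $|\fm|\le\gamma_0$ and $0<t\le N$,
\[
\nu_t\big((R-\fm^2)^2\big)\le C\big(N^{-1}+\fm^{4p-4}+e^{-c(N-t)}\big).
\]
\end{lem}

\begin{proof}
Put $\tilde\sigma_i=\sigma_i-\fm$, so that $\tilde R:=R-\fm^2=N^{-1}\sum_i\tilde\sigma_i\tilde\tau_i$. Let $f_j=\E_t[(\sigma_1-\sigma_2)\tilde\sigma_j]$. Since $\sum_i\tilde\sigma_i=0$, symmetry between sites gives
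\begin{equation}\label{eq:sym}
\nu_t(\tilde R^2)=\frac1{2N^3}\sum_{i,i',j}\E\big(\E_t[(\sigma_i-\sigma_{i'})\tilde\sigma_j]\big)^2\le\frac1N\sum_{j\ge3}\E f_j^2+\frac CN .
\end{equation}

The exchange of sites $1$ and $2$ acts as an orthogonal involution on the space containing $\phi$. Let $\phi^-$ and $Y^-_t$ be the components in its $(-1)$-eigenspace. The exchange moves an overlap by at most $4/N$, so
\begin{equation}\label{eq:anti}
N\,|\phi^-(\sigma)\cdot\phi^-(\tau)|\le2|\xi'(R)|+C/N .
\end{equation}
Fix the other component of $Y_t$. As a function of $Y_t^-/\sqrt t$, the quantity $X_t$ is even, convex and $C$-Lipschitz, and $f_j$ is odd for $j\ge3$.

A convex $C$-Lipschitz function is within a constant of a function with Hessian at most $\frac12I$, namely its Moreau envelope. By the Bakry--\'Emery and Holley--Stroock criteria, the conditional $\bQ$-law of $Y_t^-/\sqrt t$ therefore satisfies a Poincar\'e inequality with a bounded constant. Hence $\E f_j^2\le CN\,\E|\nabla_{Y^-}f_j|^2$.

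Differentiating, we find
\[
\nabla_{Y^-}f_j=\E_t\Big[(\sigma_1-\sigma_2)\tilde\sigma_j\big(\phi^-(\sigma)-(1-s)\phi^-(\sigma')-s\phi^-(\sigma'')\big)\Big].
\]
Here $\sigma'$ is drawn from the same Gibbs measure as $\sigma$, and $\sigma''$ is conditionally independent of them at time $t$. Express the squared norm with a conditionally independent copy $(\tau,\tau',\tau'')$ of this triple. The average over $j$ produces the factor $\tilde R+O(1/N)$. Each pair consisting of one member of each triple has law $\nu_t$. Thus \eqref{eq:sym}, \eqref{eq:anti} and Cauchy--Schwarz give
\[
\nu_t(\tilde R^2)\le C\nu_t(\tilde R^2)^{1/2}\,\nu_t(\xi'(R)^2)^{1/2}+C/N,
\]
and so $\nu_t(\tilde R^2)\le C_1\nu_t(\xi'(R)^2)+C_1/N$.

As $\xi''(0)=0$, we can choose $r>0$ with $3C_1\xi''(r)^2\le1/2$. For $\fm^2\le r$,
\[
|\xi'(R)|\le\xi'(\fm^2)+\xi''(r)|\tilde R|+C\mathbf 1_{\{|R|>r\}} .
\]
The middle term is absorbed, and Lemma~\ref{lem:chaos} bounds the last one.
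\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
By transitivity, $\bar H_\fm$ is independent of $(H_N(\sigma)-\bar H_\fm)_{\sigma\in\Sigma_\fm}$. Two independent uniform points of the slice have an overlap with mean $\fm^2$ and variance $O(1/N)$. Hence
\begin{equation}\label{eq:Hbar}
\var\bar H_\fm=N\xi(\fm^2)+O(1),\qquad\E\big(\bar H_\fm-H_N(\fm\mathbf 1)\big)^2=O(1),
\end{equation}
where $\mathbf 1=(1,\dots,1)$.

Let $\ell(t)=t^{-1}\log\E e^{t(F_\fm-\bar H_\fm)}$, with the Gaussian expectation. The derivative of $t^{-1}\log\E e^{tF_\fm}$ at $t=s$ is $s^{-2}$ times the relative entropy of $\bQ$. By \eqref{eq:sde}, it equals $\frac12\int_0^N\E|D_t|^2dt$. Since $\E|D_t|^2=\nu_t(\xi(R))$, Lemma~\ref{lem:cavity} gives
\begin{align*}
\ell'(s)&=\frac12\int_0^N\nu_t\big(\xi(R)-\xi(\fm^2)\big)\,dt+O(1)\\
&\le C\int_0^N\big(\xi'(\fm^2)^2+\nu_t(\tilde R^2)\big)\,dt+C\le C\big(1+N\fm^{4p-4}\big).
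\end{align*}
By (K3), $t(\ell(t)-\ell(0))\le t^2\ell'(s)$ for all $t\le s$. This is the claim.
\end{proof}

\section{Fractional Moments of the SK Model}\label{sec:sk}

In this section $\xi(x)=\beta^2x^2/2$, $\beta>1$, and $h$ is small. We put
\[
\eta=\frac{h^2}{\beta^2},\qquad x=\Big(\frac{3h^2}{2\beta^3\fd}\Big)^{1/3}.
\]
To leading order, $x$ is the smallest overlap in the field $h$.

\subsection{The scalar problem}\label{ssec:scalar}

For a nondecreasing $m:[0,2]\to[-1,1]$, let $\Phi$ solve
\[
\Phi_\kappa+\tfrac{\beta^2}2\big(\Phi_{zz}+m\Phi_z^2\big)=0,\qquad\Phi(2,z)=\log(2\cosh z)-\beta^2 .
\]
Its spatial derivatives are bounded, uniformly in $m$. Let $dZ=\beta^2m\Phi_z\,d\kappa+\beta\,dB$ with $Z_0=0$, and let $S_{\kappa,\kappa'}$ be the transition operators of $Z$. Then $v_\kappa=\Phi_z(\kappa,Z_\kappa)$ is a martingale started at $0$. The function $\Gamma_m(\kappa)=\E v_\kappa^2$ satisfies $\Gamma_m'=\beta^2\E\Phi_{zz}^2$. Define
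\[
\cP_h(m)=\Phi(0,0)+\frac{\beta^2}2\int_0^2(\kappa-\eta)(1-m(\kappa))\,d\kappa .
\]
Its derivative in a direction $\dot m$ is $\frac{\beta^2}2\int\dot m\,(\Gamma_m-\kappa+\eta)\,d\kappa$.

To a nondecreasing $r:[s,1]\to[0,1]$ we associate $m(\kappa)=s+|\{u:r(u)+\eta\le\kappa\}|$. Then
\begin{equation}\label{eq:dict}
\psi(\beta^2r+h^2)+\frac{\beta^2}4\int_s^1r^2\,du=\cP_h(m)+O(h^4).
\end{equation}

Let $m_*$ be the distribution function of $\mu$, and $\Gamma_*=\Gamma_{m_*}$. The optimality conditions and (K2) give $\Gamma_*(\kappa)=\kappa$ on $[0,q_\beta]$, and
\begin{equation}\label{eq:opt}
\int(m-m_*)(\Gamma_*-\kappa)\,d\kappa\ge0\qquad\text{for every nondecreasing }m:[0,2]\to[0,1].
\end{equation}
In particular, $\Gamma_*'(0)=1$. For $m=m_*$, the identity $\Phi_{zz}(0,0)=1-\int\Gamma_*\,d\mu$ then gives $\chi=\Phi_{zz}(0,0)=1/\beta$.

\begin{lem}\label{lem:scalar}
Given $m$ and $\tilde m$, let $y(\kappa)=\int_\kappa^2(\tilde m-m)$.
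\begin{enumerate}
\item[a)] If $m,\tilde m\ge0$, then
\[
\cP_h(\tilde m)\ge\cP_h(m)+\frac{\beta^2}2\int(\tilde m-m)(\Gamma_m-\kappa+\eta)\,d\kappa+c\|y\|_2^2 .
\]
\item[b)] If $m=m_*$, and $\tilde m-m_*$ is $O(x)$ and supported in $[0,2x]$, then uniformly on $[0,2]$,
\[
\Gamma_{\tilde m}'=\Gamma_*'+2\beta y+O(x^3).
\]
\end{enumerate}
\end{lem}

\begin{proof}
a) By the control representation of \cite{AC15b}, the value of $\Phi(0,0)$ for $\tilde m$ is
\[
\sup_v\E\Big[\Phi\Big(2,\beta B_2+\beta^2\int\tilde mv\Big)-\frac{\beta^2}2\int\tilde mv^2\Big].
\]
Insert the martingale $v$ of $m$, which is the optimal control for $m$. The endpoint becomes $Z_2+\Delta$, where
\[
\Delta=\beta^2\int(\tilde m-m)v\,d\kappa=\beta^2\int y\,dv
\]
is bounded. Taylor's formula gives the stated linear term, with a remainder of at least $c\,\E[\Delta^2\sech^2Z_2]$.

We have $c\le\Gamma_m'$, because $\E\Phi_{zz}\ge\E\sech^2Z_2$. Hence $\E\Delta^2\ge c\|y\|_2^2$. The Burkholder--Davis--Gundy inequality gives $\E\Delta^4\le C\|y\|_2^4$. The claim follows from
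\[
\E\Delta^2\le\big(\E\Delta^2\sech^2Z_2\big)^{1/2}(\E\Delta^4)^{1/4}(\E\cosh^4Z_2)^{1/4}.
\]

b) Here $y=O(x^2)$ and $\|y\|_1=O(x^3)$. Differentiate along the segment from $m_*$ to $\tilde m$. Duhamel's formula and an integration by parts give
\[
\dot\Phi(\kappa,\cdot)=\frac{\beta^2}2\int_\kappa^2\dot m(\kappa')S_{\kappa,\kappa'}\Phi_z^2\,d\kappa'=\frac{\beta^2}2y(\kappa)\Phi_z^2+\frac{\beta^4}2\int_\kappa^2y(\kappa')S_{\kappa,\kappa'}\Phi_{zz}^2\,d\kappa'.
\]
The last term and its spatial derivatives are $O(x^3)$. The variation of $\Phi_{zz}$ therefore contributes
\[
2\beta^4y\,\E\big[\Phi_{zz}^3+\Phi_z\Phi_{zz}\Phi_{zzz}\big]+O(x^3)
\]
to the derivative of $\Gamma'$. On the support of $y$, the expectation is $\beta^{-3}+O(x)$. So this contribution is $2\beta y+O(x^3)$.

With $f=\Phi_{zz}(\kappa,\cdot)^2$, the variation of the law of $Z$ contributes
\[
\beta^4\int_0^\kappa\E\big[(\dot m\Phi_z+m\dot\Phi_z)\,\partial_zS_{\kappa',\kappa}f\big](\kappa',Z_{\kappa'})\,d\kappa' .
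\]
The part containing $\dot\Phi_z$ is $O(\|y\|_1)$. The function $\kappa'\mapsto\E[\Phi_z\partial_zS_{\kappa',\kappa}f]$ is Lipschitz by It\^o's formula, and it vanishes at $0$. After an integration by parts, the other part is $O(x^3)$ as well.
\end{proof}

For $|s|\le\fd x/10$, let $q_s$ be the positive root of $\fd q^3/3-sq^2/2=\fd x^3/3$. Define
\[
m_s=s\,\mathbf 1_{[0,q_s)}+m_*\mathbf 1_{[q_s,2]} .
\]

\begin{lem}\label{lem:cand}
There is a smooth function $f$, independent of $h$, such that for $|s|\le\fd x/10$,
\begin{equation}\label{eq:value}
\cP_h(m_s)+\frac{\beta^2}4+\frac{h^2}2=P+\frac{h^2}{2\beta}+x^5f(s/x)+O(x^6).
\end{equation}
It satisfies $f(0)=-\beta^3\fd^2/10$ and $f'(0)=\beta^3\fd/8$. Moreover, if $s>0$, $m\ge s$ and $\bar y(\kappa)=\int_\kappa^2(m-m_s)$, then
\begin{equation}\label{eq:stab}
\cP_h(m)\ge\cP_h(m_s)+c\|\bar y\|_2^2-Cx^6 .
\end{equation}
\end{lem}

\begin{proof}
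By (K2), $\int_\kappa^2(m_s-m_*)=y_s(\kappa)+O(x^3)\mathbf 1_{[0,q_s]}$, where
\[
y_s(\kappa)=(q_s-\kappa)_+\big(s-\tfrac\fd2(q_s+\kappa)\big)\le0 .
\]
The definition of $q_s$ says exactly that $2\beta\int y_s=-\eta$.

Integrate the derivative of $\cP_h$ along the segment from $m_*$ to $m_s$. By an integration by parts and Lemma~\ref{lem:scalar} b),
\[
\cP_h(m_s)-\cP_h(m_*)=\frac{h^2}2y_s(0)+\frac{\beta^3}2\int y_s^2+O(x^6).
\]
By scaling, the two main terms have the form $x^5f(s/x)$. At $s=0$ they equal $\beta^3\fd^2x^5(-\frac16+\frac1{15})$. Their partial derivative in $q_s$ vanishes, so their derivative in $s$ at $0$ is $-\beta^3\int\kappa y_0\,d\kappa=\beta^3\fd x^4/8$. Since $\cP_h(m_*)=P-\beta^2/4-h^2(1-\chi)/2$, this proves \eqref{eq:value}.

Lemma~\ref{lem:scalar} b) also gives
\[
\Gamma_{m_s}-\kappa+\eta=(\Gamma_*-\kappa)-2\beta\int_\kappa^2y_s+e(\kappa),\qquad e(0)=0,\quad e'=O(x^3).
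\]
Integrate this against $m-m_s$. The first term contributes a nonnegative amount by \eqref{eq:opt}, since it vanishes where $m_s\ne m_*$. The second term is nonnegative and supported where $m\ge s=m_s$. The third contributes $\int\bar y\,e'\ge-Cx^3\|\bar y\|_2$. Now \eqref{eq:stab} follows from Lemma~\ref{lem:scalar} a).
\end{proof}

\subsection{Finite-size comparison}

\begin{prop}\label{prop:sk}
Let $0<\alpha<1/5$, and put
\[
f_N(\varsigma)=\frac1{Nx^5}\Big(\Lambda_N(\varsigma x,h)-NP-\frac{Nh^2}{2\beta}\Big).
\]
Then $\limsup_Nf_N(\varsigma)\le f(\varsigma)$ for $|\varsigma|\le\fd/10$, and $f_N(\varsigma)\to f(\varsigma)$ for $0<\varsigma\le\fd/10$.
\end{prop}

\begin{proof}
Fix $\varsigma$, let $s=\varsigma x$, and work on the cube. If $a_\lambda=N-\lambda$ and $\partial_\lambda b_\lambda=\beta^2r_\lambda$, then \eqref{eq:der} reads
\begin{equation}\label{eq:skder}
\frac{d}{d\lambda}\cF(a_\lambda,b_\lambda)=\frac{\beta^2}4\int_s^1\big(\E(R_u-r_\lambda(u))^2-r_\lambda(u)^2\big)\,du .
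\end{equation}
Start from $b_0=Nh^2$, and let $r_\lambda$ be the fixed function associated with $m_s$. Drop the square and use \eqref{eq:dict}, \eqref{eq:value} and Lemma~\ref{lem:lind}. Since $h^4=O(x^6)$, this gives the upper bound, for either sign of $s$.

Now let $\varsigma>0$. Start from $b_0(u)=Nh^2+u$ and use the adaptive path $r_\lambda=Q_\lambda$. Put
\[
\bar Q=\frac1N\int_0^NQ_\lambda\,d\lambda,\qquad\mathcal K=\int_0^N\|Q_\lambda-\bar Q\|_2^2\,d\lambda,\qquad\mathcal V=\int_0^N\!\!\int_s^1\var R_u\,du\,d\lambda .
\]
Let $m$ be associated with $\bar Q$, and let $K=\|\bar y\|_2^{2/5}$, with $\bar y$ as in Lemma~\ref{lem:cand}. By \eqref{eq:skder}, \eqref{eq:dict} and \eqref{eq:stab},
\begin{equation}\label{eq:lower}
\cF(N,Nh^2)\ge N\cP_h(m_s)+cNK^5+\frac{\beta^2}4(\mathcal K-\mathcal V)-C(1+Nx^6).
\end{equation}
It remains to bound $\mathcal V$.

By the equality case of \eqref{eq:facts}, $Q_\lambda(u)$ is a $C^1$ function of $b_\lambda(u)$, with derivative $\Theta_\lambda(u)$. Thus $b_\lambda$ remains $C^1$, and $\partial_\lambda\log b_\lambda'=\beta^2\Theta_\lambda$. Since $b_0'=1$ and $b_N(1)\le CN$, Jensen's inequality gives
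\begin{equation}\label{eq:log}
\frac1{|I|}\int_I\int_0^N\Theta_\lambda(u)\,d\lambda\,du\le C\log N\qquad\text{for intervals with }|I|\ge N^{-4}.
\end{equation}

Consider a dyadic range $[u_0,2u_0]\cap[s,1]$, where $u_0=2^js$. Let $\ell$ be the maximum of $\bar Q$ on it, and let $n=1+\lfloor(Nu_0^2\ell^2)^{1/3}\rfloor$. Cut the range into at most $2n$ intervals $J$ of length at most $u_0/n$, on each of which $\bar Q$ varies by at most $\ell/n$. Apply Lemma~\ref{lem:sync} on $J$, with
\[
w=\eps\dist(\cdot,\partial J),\qquad J'=\{\dist(\cdot,\partial J)\ge N^{-3}\}.
\]
Split $J'$ into $O(\log N)$ intervals $I$ whose length is comparable to their distance from $\partial J$.

Since $Q_\lambda$ is monotone, $\int_I\osc^2$ is at most $C\eps|I|$ times the squared increment of $Q_\lambda$ over a slight enlargement of $I$. By monotonicity again, this is at most $C\eps\int_{I^*}(Q_\lambda-c_J)^2$, for any constant $c_J$ and a further enlargement $I^*\subset J$. The intervals $I^*$ have bounded overlap, so
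\[
\int_{J'}\osc^2\le C\eps\int_J(Q_\lambda-\bar Q)^2+C|J|\,\ell^2/n^2 .
\]
By \eqref{eq:log}, the term containing $\Theta$ contributes at most $C\log^2N/(\eps u_0)$ for each $J$, after integration in $\lambda$. Take $\eps$ to be a small constant and sum over $J$ and $u_0$:
\begin{equation}\label{eq:V}
\mathcal V\le\mathcal K+C\log^2N\sum_{u_0}\Big[\Big(\frac{N\ell^2}{u_0}\Big)^{1/3}+\frac1{u_0}\Big].
\end{equation}

We claim that $\ell\le C(u_0+K)$. Recall that $u_0\ge\varsigma x$, and suppose that $\ell/u_0$ is large. On $[\ell/2,\ell)$ we then have $m\le2u_0$ and $m_s\ge c\ell$. So $\bar y'\ge c\ell$ there, and $K^5=\|\bar y\|_2^2\ge c\ell^5$. This proves the claim.

The sum in \eqref{eq:V} is therefore at most $C(N^{1/3}+(NK^2/x)^{1/3})$. By Young's inequality, for any $\delta>0$,
\[
\log^2N\,(NK^2/x)^{1/3}\le\delta NK^5+C_\delta N^{3/13}x^{-5/13}\log^3N .
\]
As $\alpha<1/5$, we have $x\ge N^{-2/15+c}$. Thus the last term is $O(N^{1/3})$, and \eqref{eq:lower} becomes
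\[
\cF(N,Nh^2)\ge N\cP_h(m_s)-CN^{1/3}\log^2N-CNx^6=N\cP_h(m_s)-o(Nx^5).
\]
Lemma~\ref{lem:lind} and \eqref{eq:value} complete the proof.
\end{proof}

\section{Proof of Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $s=m_0/2$ and $\Lambda_\fm=s^{-1}\log\E e^{sF_\fm}$. There are $N+1$ slices, so for every real $h'$,
\begin{equation}\label{eq:max}
\begin{aligned}
F_N(h')&=\max_\fm(F_\fm+Nh'\fm)+O(\log N),\\
\Lambda_N(s,h')&=\max_\fm(\Lambda_\fm+Nh'\fm)+O(\log N).
\end{aligned}
\end{equation}
By Markov's inequality, Proposition~\ref{prop:slice} and \eqref{eq:Hbar}, the following bounds hold together with probability at least $1-N^{-10}$:
\begin{align}
F_\fm&\le\Lambda_\fm+C\log N&&\text{for all }\fm,\label{eq:ev1}\\
|F_\fm-\E F_\fm-H_N(\fm\mathbf 1)|&\le C\big(\log N+|\fm|^{2p-2}\sqrt{N\log N}\big)&&\text{for }|\fm|\le\gamma_0,\label{eq:ev2}\\
F_\fm&\ge\Lambda_\fm-C\big(N\fm^{2p}+\sqrt{N\log N}\big)&&\text{for }|\fm|\le\gamma_0.\label{eq:ev3}
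\end{align}
Since $\E F_N(h)^4\le CN^4$, the complementary event is negligible in $L^2$. Note also that
\[
H_N(\fm\mathbf 1)=\sqrt N\sum_{k\ge p}\sqrt{\xi_k}\,\fm^kW_k,
\]
where the $W_k$ are defined like $W_p$.

a) Here $Nh^2\ge N^{2/3+c}$. Fix $\gamma\in(0,1)$ and suppose that $|\fm-\chi h|\ge\gamma h$. Take $h'=h\pm\gamma h/\chi$, with the sign of $\fm-\chi h$. By \eqref{eq:max} and Lemma~\ref{lem:global},
\[
\Lambda_\fm+Nh\fm\le\Lambda_N(s,h')-N(h'-h)\fm+O(\log N)\le\Lambda_N(s,h)-\Big(\frac{\gamma^2}{2\chi}-o(1)\Big)Nh^2 .
\]
Hence, at the field $h$, the second maximum in \eqref{eq:max} is attained in $\mathcal M=\{\fm:|\fm-\chi h|<\gamma h\}$. By \eqref{eq:ev1} and \eqref{eq:ev3}, so is the first.

On $\mathcal M$, the right side of \eqref{eq:ev2} is $o(\sqrt Nh^p)$, because $p\ge3$ and $\alpha<1/(2p)$. Moreover,
\[
\Big\|\max_{\fm\in\mathcal M}\big|H_N(\fm\mathbf 1)-\sqrt{N\xi_p}\,(\chi h)^pW_p\big|\Big\|_2\le C(\gamma+h)\sqrt Nh^p .
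\]
With $c_N=\max_{\mathcal M}(\E F_\fm+Nh\fm)$, we obtain
\[
\big\|F_N(h)-c_N-\sqrt{N\xi_p}\,(\chi h)^pW_p\big\|_2\le(C\gamma+o(1))\sqrt Nh^p .
\]
Replacing $c_N$ by $\E F_N(h)$ can only decrease the left side. Since $\gamma$ is arbitrary, a) follows.

b) Let $h'=\pm AN^{-1/(2p)}$, where $A\ge2\rho$ is a large constant. Suppose that $|\fm|\ge4|h'|$, and give $h'$ the sign of $\fm$. The same comparison yields
\[
\Lambda_\fm+Nh\fm\le NP-A^2N^{1-1/p}+CN^{2/3},
\]
while $\Lambda_N(s,h)\ge NP-CN^{2/3}$. Since $1-1/p\ge2/3$, for large $A$ both maxima in \eqref{eq:max} at the field $h$ are attained at $|\fm|\le4AN^{-1/(2p)}$. In this range, the right side of \eqref{eq:ev2} is $O(\log N)$, and $\max_\fm|H_N(\fm\mathbf 1)|$ is bounded in $L^2$. So $F_N(h)$ is within $O(\log N)$ of a constant in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sk}]
a) By (K3), the function $f_N$ of Proposition~\ref{prop:sk} is convex. Let $\varsigma_N\to0$, and let $\eps>0$ be small. Extrapolating from the points $\eps$ and $2\eps$, and then letting $\eps\to0$, we get
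\[
\liminf f_N(\varsigma_N)\ge f(0),\qquad\limsup f_N'(\varsigma_N)\le f'(0).
\]
Using the upper bound at $-\eps$,
\[
\liminf f_N'(\varsigma_N)\ge\liminf\frac{f_N(\varsigma_N)-f_N(-\eps)}{\varsigma_N+\eps}\ge\frac{f(0)-f(-\eps)}{\eps}.
\]
Thus $f_N(0)\to f(0)$, which is the expansion of the mean. Also,
\[
\partial_s\Lambda_N(s,h)=(1+o(1))\,Nx^4f'(0)\qquad\text{whenever }s=o(x).
\]
Put $V_N=2Nx^4f'(0)=c_\beta Nh^{8/3}$. Then $\var F_N(h)=2\partial_s\Lambda_N(0,h)=(1+o(1))V_N$. For fixed real $t$, the choice $s=t/\sqrt{V_N}$ satisfies $s=o(x)$, because $Nx^6\to\infty$. Therefore
\[
\log\E\exp\Big(t\,\frac{F_N(h)-\E F_N(h)}{\sqrt{V_N}}\Big)=s\big(\Lambda_N(s,h)-\Lambda_N(0,h)\big)\longrightarrow\frac{t^2}2 .
\]

b) Since $Nh^4\to0$, the replacement argument of Lemma~\ref{lem:lind} applies to the mean and to smooth test functions with an error $o(1)$. So we may use the field $hz$, where $z$ is a standard Gaussian vector. Let $G(t)$ be the log-partition function in the field $thz$. Then $G'(t)=h\langle z\cdot\sigma\rangle_t$.

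Given a Gibbs sample $\sigma$, the law of $(g,z)$ is a log-concave tilt of the standard Gaussian law. Hence the conditional variance of $z\cdot\sigma$ is at most $N$ \cite{BL76}. By gauge symmetry, its conditional law does not depend on $\sigma$. It follows that $\var G'(t)\le Nh^2$, and so
\[
\var\big(G(1)-G(0)\big)\le Nh^2=o(N^{1/3}).
\]
By \cite{OA26}, $N^{-1/6}(G(0)-\E G(0))$ converges in distribution to a nondegenerate law. The claim follows.
\end{proof}

\section{Open Questions}\label{sec:open}

\subsection{The transition in the SK model}
The main question is to close the gap $[1/5,1/3]$ in Theorem~\ref{thm:sk}. The restriction $\alpha<1/5$ is the condition that $Nh^{10/3}$ dominate our interpolation error $N^{1/3}\log^2N$. Near $\alpha=1/4$, one would need to know differences of $\Lambda_N(s,h)$ to a precision close to $N^{1/6}$.

\subsection{Larger clusters at low temperature}
The term $N\fm^{4p-4}$ in Proposition~\ref{prop:slice} has the order expected of two hyperedges that share one vertex. We expect hypertrees with $k$ hyperedges to contribute a variance of order $Nh^{2k(p-2)+4}$ at every temperature. This would give infinitely many transitions, accumulating at $\alpha=0$.

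\subsection{Mixtures with a two-spin term}
The absorption in Lemma~\ref{lem:cavity} uses $\xi''(0)=0$. It would be interesting to classify the weak-field exponents of all mixtures by the behavior of the Parisi measure near the origin.

\end{document}
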